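\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{bem}{Remark}

\providecommand{\R}{\mathbb{R}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\D}{\mathbb{D}}
\providecommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\medskip}

\begin{document}
\allowdisplaybreaks

\title[Sharp existence ranges for repulsive Schr\"odinger systems]{Sharp existence ranges for repulsive nonlinear Schr\"odinger systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy solutions of
\begin{gather*}
 -u''+u=|u|^{2q-2}u+b|u|^{q-2}u|v|^q\quad\text{in }\R,\\
 -v''+\omega^2v=|v|^{2q-2}v+b|u|^q|v|^{q-2}v\quad\text{in }\R
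\end{gather*}
for $\omega\geq1$ and $b\leq0$. If $q>2$, positive even solutions of minimal energy exist for every $b\le 0$, which settles a question of Mandel. If $1<q\leq2$, there is no fully nontrivial solution for $b\leq-1$, whatever the value of $\omega$. In the cubic case $q=2$ this bound is optimal for every $\omega$: a positive even solution exists if and only if $b>-1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide for which parameters the system
\begin{equation}\label{sys}
\begin{gathered}
 -u''+u=|u|^{2q-2}u+b|u|^{q-2}u|v|^q\quad\text{in }\R,\\
 -v''+\omega^2v=|v|^{2q-2}v+b|u|^q|v|^{q-2}v\quad\text{in }\R
\end{gathered}
\end{equation}
has a fully nontrivial solution, that is, a solution $u,v\in H^1(\R)$ with $u\neq0$ and $v\neq0$. Throughout, $q>1$, $\omega\geq1$ and $b\leq0$. For $q=2$ such solutions are the profiles of two-component solitary waves with repulsive interaction. The energy is
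$$
 I(u,v)=\frac12\big(\|u\|^2+\|v\|_\omega^2\big)-\frac1{2q}\big(\|u\|_{2q}^{2q}+\|v\|_{2q}^{2q}+2b\|uv\|_q^q\big),
$$
with the norms defined in Section 2. Minimal energy solutions are the minimizers for $\kappa_b^*:=\inf_{\mathcal M_b^*}I$, where $\mathcal M_b^*$ consists of all pairs of even functions $u,v\in H^1(\R)\setminus\{0\}$ with
$$
 \|u\|^2=\|u\|_{2q}^{2q}+b\|uv\|_q^q,\qquad \|v\|_\omega^2=\|v\|_{2q}^{2q}+b\|uv\|_q^q .
$$

Without the symmetry constraint the infimum is not attained in the repulsive cubic case, see Lin and Wei \cite{LW}. In $\R^n$ with $n\geq2$ radial minimizers exist for all $b\leq0$. This is due to Sirakov \cite{Sir} for $q=2$, $n\in\{2,3\}$ and to Mandel \cite{Man} for all subcritical exponents. On the line, evenness does not restore compactness, and Mandel obtained the following result, see \cite[Theorem 2, Corollary 1]{Man}. Here $(u_0,0)$ and $(0,v_0)$ are the solutions of \eqref{sys} with $u_0,v_0$ positive and even, and $\kappa_{-\infty}^*:=2I(u_0,0)+I(0,v_0)$.

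\begin{thmA}
There is $b^*(\omega,q)\in[-\infty,0)$ with the following properties. If $b<b^*(\omega,q)$, then $\kappa_b^*=\kappa_{-\infty}^*$ and $\kappa_b^*$ is not attained. If $b^*(\omega,q)<b\leq0$, then $\kappa_b^*<\kappa_{-\infty}^*$ and $\kappa_b^*$ is attained at a nonnegative fully nontrivial solution of \eqref{sys}. Moreover,
$$
 b^*(\omega,2)\leq-\big(\omega^{3/2}+\sqrt{2(1+\omega^3)}\big)^{-1}.
$$
\end{thmA}

For $1<q\leq2$ he also gave a nonexistence criterion \cite[Theorem 3]{Man}. It excludes fully nontrivial solutions for $q=2$, $b<-\frac{\omega^2+1}{2\omega}$ and for $\omega=1$, $b<-1$. When $(2-q)(\omega+1)>2q\sqrt\omega$ the denominator in that criterion changes sign, so the argument does not even show that $b^*(\omega,q)$ is finite. He asked whether a nonexistence result holds for $q>2$ as well \cite[Remark 1(ii)]{Man}.

The cubic system has also been investigated by dynamical methods. Champneys and Yang \cite{CY} studied a bifurcation in which pulses of one component separate from a central pulse of the other. Shilnikov and Turaev \cite{ST} for $\omega=1$, and Bakrani \cite{Bak} for $1<\omega<2$, constructed multi-pulse solutions under the hypothesis that a transverse super-homoclinic orbit exists. To our knowledge the range of admissible $b<0$ has not been determined for any $\omega>1$.

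Our first result answers Mandel's question in the negative.

\begin{thm}\label{T1}
Let $q>2$, $\omega\geq1$. Then $b^*(\omega,q)=-\infty$. For every $b\leq0$ the value $\kappa_b^*$ is attained at a positive even solution of \eqref{sys}.
\end{thm}

For the remaining exponents we obtain a bound that depends neither on $\omega$ nor on $q$. No symmetry or sign condition is imposed on the solutions.

\begin{thm}\label{T2}
Let $1<q\leq2$, $\omega\geq1$ and $b\leq-1$. Then \eqref{sys} has no fully nontrivial solution. In particular $b^*(\omega,q)\geq-1$.
\end{thm}

For $\omega=1$ this is optimal because $(1+b)^{-1/(2q-2)}(u_0,u_0)$ is a solution when $b>-1$. In the cubic case it is optimal for every $\omega$, although the explicit range in Theorem A shrinks to a point as $\omega\to\infty$.

\begin{thm}\label{T3}
Let $q=2$, $\omega\geq1$ and $-1<b\leq0$. Then \eqref{sys} has a positive even solution.
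\end{thm}

Combining these results we arrive at the following characterization.

\begin{cor}
\begin{itemize}
\item[(i)] For all $\omega\geq1$ we have $b^*(\omega,q)=-\infty$ if and only if $q>2$.
\item[(ii)] Let $b\le 0$, and let $q\geq2$ or $\omega=1$. Then \eqref{sys} has a fully nontrivial solution if and only if $q>2$ or $b>-1$. In that case it has a positive even solution.
\end{itemize}
\end{cor}

\begin{bem}
\begin{itemize}
\item[(i)] For $1<q<2$, $\omega>1$ we do not know whether solutions exist for all $b\in(-1,0)$. We also do not determine the value of $b^*(\omega,q)$ for $q\leq2$, and Theorem \ref{T3} makes no claim about minimality.
\item[(ii)] The proof of Theorem \ref{T2} develops Mandel's idea of looking at a maximum of $u^\omega v$. We replace the level curves of this function by curves whose shape depends on the amplitude. Theorem \ref{T3} is proved by shooting. Its last step is a variant of the area argument for homoclinic points that goes back to Poincar\'e.
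\end{itemize}
\end{bem}

\section{Notations and conventions}

We write $\beta:=-b$, and $c,C$ denote positive constants. The $L^r(\R)$-norm is $\|\cdot\|_r$, and $\|u\|^2=\int_\R u'^2+u^2$, $\|v\|_\omega^2=\int_\R v'^2+\omega^2v^2$. A pair is called positive if both components are positive. Explicitly,
$$
 u_0(x)=q^{\frac1{2q-2}}\cosh^{-\frac1{q-1}}((q-1)x),\qquad v_0=\omega^{\frac1{q-1}}u_0(\omega\,\cdot).
$$
For $q\geq2$ a nonnegative nonzero component of a solution is positive, since it solves a linear equation with continuous coefficients. Solutions in $H^1$ are of class $C^2$, vanish at infinity and satisfy
\begin{equation}\label{ham}
 u'^2+v'^2=F(u,v):=u^2+\omega^2v^2-\tfrac1q\big(|u|^{2q}+|v|^{2q}-2\beta|uv|^q\big),
\end{equation}
because the difference of the two sides is constant and integrable.

Where $u,v>0$ we put $p=u'/u$, $r=v'/v$ and $z=u/v$. Then
\begin{equation}\label{ric}
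 p'=1-p^2+v^{2q-2}z^{q-2}(\beta-z^q),\qquad r'=\omega^2-r^2+v^{2q-2}(\beta z^q-1).
\end{equation}
The following identity will be used twice.

\begin{prop}\label{P1}
Let $\mu=\mu(u,v)>0$ be of class $C^1$ and set $\dot\mu:=u\mu_u-\mu v\mu_v$, $S:=\mu+\mu^2-\dot\mu$. Along a positive solution of the differential equations \eqref{sys} that satisfies \eqref{ham}, let $\Psi:=\mu p+r$. At every zero of $\Psi$,
\begin{equation}\label{key}
 (z^2+\mu^2)\Psi'=L+v^{2q-2}Q,
\end{equation}
where
\begin{align*}
 L&=(\omega^2-\mu^2)(z^2-\mu)+\dot\mu(z^2+\omega^2),\\
 Q&=\tfrac Sq(z^{2q}+1-2\beta z^q)+(z^2+\mu^2)\big(\mu z^{q-2}(\beta-z^q)+\beta z^q-1\big).
\end{align*}
\end{prop}
\begin{proof}
At such a point $r=-\mu p$, hence $\Psi'=\dot\mu p^2+\mu p'+r'$. Insert \eqref{ric} and eliminate $p^2$ by means of $(z^2+\mu^2)p^2=F/v^2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix $b\leq0$. We place two copies of $u_0$ far away from $v_0$. For $q>2$ their mutual attraction outweighs the repulsion by $v_0$.

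Let $A=\|u_0\|^2=\|u_0\|_{2q}^{2q}$ and $B=\|v_0\|_\omega^2=\|v_0\|_{2q}^{2q}$, so that $\kappa_{-\infty}^*=\frac{q-1}{2q}(2A+B)$. Put $u_R(x)=u_0(|x|-R)$. As $R\to\infty$ we have $\|u_R\|_{2q}^{2q}=2A+O(e^{-2qR})$, and an integration by parts gives
$$
 \|u_R\|^2=\|u_R\|_{2q}^{2q}-2u_0(-R)u_0'(-R)=2A-(2c_0+o(1))e^{-2R}
$$
with some $c_0>0$. From $u_0,v_0\leq Ce^{-|x|}$ and $q>2$ we get
$$
 \delta_R:=\beta\|u_Rv_0\|_q^q=O(Re^{-qR})=o(e^{-2R}).
$$
The inequality $2s^qt^q\leq s^{2q}+t^{2q}$ yields
$$
 I(su_R,tv_0)\leq\frac{s^2}2\|u_R\|^2-\frac{s^{2q}}{2q}\big(\|u_R\|_{2q}^{2q}-\delta_R\big)+\frac{t^2}2B-\frac{t^{2q}}{2q}(B-\delta_R).
$$
For large $R$ the left hand side therefore attains its maximum over $s,t\geq0$. It does so at a point with $s,t>0$, since it increases in each variable near zero. The corresponding pair lies in $\mathcal M_b^*$, whence
\begin{align*}
 \frac{2q}{q-1}\kappa_b^*&\leq\Big(\frac{\|u_R\|^{2q}}{\|u_R\|_{2q}^{2q}-\delta_R}\Big)^{\frac1{q-1}}+\Big(\frac{B^q}{B-\delta_R}\Big)^{\frac1{q-1}}\\
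 &=2A+B-\Big(\frac{2qc_0}{q-1}+o(1)\Big)e^{-2R}.
\end{align*}
Thus $\kappa_b^*<\kappa_{-\infty}^*$ for every $b\leq0$, and Theorem A gives the assertion. \qed

\section{Proof of Theorem \ref{T2}}

Let $1<q\leq2$, $\beta\geq1$ and suppose that $(u,v)$ is a fully nontrivial solution. Then $uv\not\equiv0$. Otherwise $u$ solves the scalar equation on each component of $\{u\neq0\}$. At a finite end point of such a component we would have $u=v=0$, hence $u'=0$ by \eqref{ham}, contrary to uniqueness for the scalar equation. So $u$ would have no zeros and $v\equiv0$.

After changing signs we may thus fix a maximal open interval $J\neq\emptyset$ on which $u,v>0$. Note that $uv\to0$ at both ends of $J$.

\step{Step 1: Hyperbolas and the case $\omega=1$}

For $\mu=1$ and $z=e^\zeta$ the quantity $Q$ from Proposition \ref{P1} satisfies
\begin{align*}
 \frac Q{4z^q}&=\beta\Big(\cosh^2\zeta-\frac1q\Big)+\frac1q\cosh q\zeta-\cosh\zeta\cosh(q-1)\zeta\\
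 &=\beta\sinh^2\zeta+(\beta-1)\Big(1-\frac1q\Big)\\
 &\qquad+\frac12\Big[\frac{2-q}q(\cosh q\zeta-1)-(\cosh(2-q)\zeta-1)\Big].
\end{align*}
The square bracket is nonnegative by convexity of $\cosh$, since $0\leq\frac{2-q}q\leq1$. Hence $Q\geq\beta z^q(z^{-1}-z)^2$, and at every zero of $\Psi=p+r$ we have
\begin{equation}\label{hyp}
 (z^2+1)\Psi'\geq(1-z^2)\big(\beta(uv)^{q-1}(z^{-1}-z)-(\omega^2-1)\big).
\end{equation}

If $\omega=1$, then \eqref{ham} and \eqref{ric} give on all of $J$
$$
 (z^2+1)\Psi'=v^{2q-2}Q+(z^2-1)(p-r)\Psi\geq(z^2-1)(p-r)\Psi .
$$
So $\Psi=(\log uv)'$ cannot pass from positive to negative values, which contradicts $uv\to0$ at both ends of $J$. From now on let $\omega>1$.

\step{Step 2: A family of comparison curves}

For $k>0$ define $z_k\in(0,1)$, $u_k$ and $E_k$ by
$$
 \beta k^{q-1}(z_k^{-1}-z_k)=\omega^2-1,\qquad u_k^2=kz_k,\qquad E_k=(\omega^2-1)u_k^2 .
$$
For $t>0$ put
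$$
 \mu_k(t)=\begin{cases}1,&t\leq u_k,\\ \omega t\,(t^2+E_k)^{-1/2},&t\geq u_k,\end{cases}
 \qquad h_k(t)=\frac k{u_k}\exp\Big(-\int_{u_k}^t\frac{\mu_k(\tau)}\tau\,d\tau\Big).
$$
The function $\mu_k$ is Lipschitz and $1\leq\mu_k<\omega$. Thus $h_k(t)\leq k/t$, with equality for $t\leq u_k$. Also $u_k\to\infty$ as $k\to\infty$.

Consequently the set of all $k$ such that $v\geq h_k(u)$ somewhere in $J$ is nonempty and bounded. From now on $k$ denotes its supremum. For nearby parameters the inequality can only hold where $uv\geq c$, that is, in a fixed compact subinterval of $J$. By continuity in the parameter, $\log v-\log h_k(u)$ attains its maximum over $J$ at some point $x_0$, and this maximum is $0$.

The derivative of this function is $\Psi=\mu_k(u)p+r$, so $\Psi(x_0)=0$ and the left hand side of \eqref{key} is nonpositive at $x_0$. If $u(x_0)=u_k$, we use \eqref{key} with the right derivative of $\mu_k$. This is legitimate: for $p(x_0)\neq0$ we differentiate on the side of $x_0$ where $u>u_k$, and for $p(x_0)=0$ the value of $\dot\mu$ plays no role.

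If $u(x_0)<u_k$, then $uv=k$ and $z<z_k$ at $x_0$, and \eqref{hyp} gives $\Psi'(x_0)>0$. It remains to prove that the right hand side of \eqref{key} is positive on the curve $v=h_k(u)$, $u\geq u_k$.

\step{Step 3: Estimates along the curve}

On this curve $\dot\mu=\mu(1-\mu^2/\omega^2)\leq\mu$, so that
$$
 \mu^2\leq S=\mu^2+\mu^3/\omega^2\leq\mu^2+\mu,\qquad L=SE_k/v^2 .
$$
Put $\eps=E_k/(\beta(uv)^q)>0$ and $Z=z^q$. The right hand side of \eqref{key} equals $\beta v^{2q-2}Z\cdot T(1/\beta)$, where
$$
 T(\lambda):=S\Big(\eps+\frac{\lambda(Z+Z^{-1})-2}q\Big)+(z^2+\mu^2)\Big(\frac\mu{z^2}(1-\lambda Z)+1-\frac\lambda Z\Big).
$$
As $T$ is affine in $\lambda$, it suffices to show $T(0)\geq0$ and $T(1)>0$.

Let $\nu=\mu-1$ and $m=\mu e^\nu$. At $u=u_k$ we have $\mu=m=1$, $z=z_k$ and $\eps=1-z_k^2$. The derivatives with respect to $\log u$ along the curve satisfy
\begin{align*}
 (\log z)^{\textstyle\cdot}&=1+\mu\geq(1+\mu^{-1})\dot\mu=(\log m)^{\textstyle\cdot},\\
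 (\log\eps)^{\textstyle\cdot}&=q(\mu-1)\geq(1-\mu^{-1})\dot\mu=(\log(m/\mu^2))^{\textstyle\cdot}.
\end{align*}
Hence $z\geq z_km$ and $\mu^2\eps\geq(1-z_k^2)m$, which gives
\begin{equation}\label{epsb}
 \mu^2\eps\geq m-z^2/m .
\end{equation}

\step{Step 4: The sign of $T(0)$ and $T(1)$}

From $q>1$ and the bounds for $S$ we obtain
$$
 T(0)\geq\mu^2\eps+z^{-2}(z^2-\mu)(z^2-\mu^2).
$$
The last term is negative only if $\mu<z^2<\mu^2$. It is then at least $-\mu(\sqrt\mu-1)^2\geq-\mu\nu$, while \eqref{epsb} gives $\mu^2\eps\geq2\mu\sinh\nu$. So $T(0)\geq0$.

Next, $S\geq\mu^2$ and $q\leq2$ imply
$$
 T(1)\geq\mu^2\eps+\frac{Z-1}ZB(Z),\qquad B(Z):=\frac{\mu^2}2(Z-1)+(z^2+\mu^2)\Big(1-\frac{\mu Z}{z^2}\Big).
$$
If $z\leq1$, then $z^2\leq Z\leq1$, so $B(Z)\leq0$ and $T(1)>0$.

Let $z>1$, so that $1<Z\leq z^2$. The affine function $B$ satisfies $B(1)\geq0$ if $z^2\geq\mu$, and it is decreasing if $z^2<\mu$. In both cases $B(Z)\geq\min\{0,B(z^2)\}$. Moreover
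$$
 B(z^2)=DY-P,\qquad Y:=z^2-1,\quad D:=\tfrac12(1+\nu^2),\quad P:=\nu(1+\mu^2).
$$
We may therefore assume $0<Y<P/D$, and in particular $\nu>0$. Since $m^2-1\geq\mu^2(1+2\nu)-1\geq2P\geq P/D$, inequality \eqref{epsb} gives
$$
 \mu^2\eps\geq\frac{m^2-1-Y}m\geq\Big(m-\frac1m\Big)\Big(1-\frac{DY}P\Big).
$$
Using also $1-Z^{-1}\leq1-z^{-2}$ we conclude
$$
 T(1)\geq\Big(1-\frac{DY}P\Big)\Big(m-P-\frac1m+\frac P{z^2}\Big).
$$
It remains to see that the second factor is positive. We have
$$
 m-P=1+(1+\nu)(e^\nu-1-\nu-\nu^2).
$$
For $\nu\geq2$ this is at least $1>1/m$. For $0<\nu<2$ we have $P\geq\nu^2D$, and hence $P/z^2>PD/(P+D)\geq\nu^2/2$. In addition $1-1/m\geq\nu/3$, and the exponential series gives $m-P\geq1-\frac{\nu^2}2-\frac{\nu^3}3+\frac{5\nu^4}{24}$. The second factor thus exceeds $\frac\nu{24}(8-8\nu^2+5\nu^3)>0$.

This proves $T(1)>0$ and contradicts the choice of $x_0$. The bound for $b^*(\omega,q)$ follows from Theorem A. \qed

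\section{Proof of Theorem \ref{T3}}

The case $\omega=1$ is explicit. If $1<\omega\leq2$ and $\beta\leq\frac{\omega-1}{2\omega^2}$, then $\beta\leq\frac18<\frac1{5\sqrt2}$ and Theorem A applies. It also covers $\beta=0$. So we assume $0<\beta<1$, $\omega>1$ and
\begin{equation}\label{cases}
 \omega>2\qquad\text{or}\qquad\beta>\frac{\omega-1}{2\omega^2}.
\end{equation}
With $U=u^2$, $V=v^2$ the equations read
\begin{equation}\label{cub}
 u''=u(1-U+\beta V),\qquad v''=v(\omega^2-V+\beta U).
\end{equation}
We work on the energy level \eqref{ham}, which is compact because $\beta<1$. We shoot along the unstable manifold of the origin and look for a point where $u'=v'=0$. Steps 1--3 show that if there is no such point, then all trajectories behave alike. Steps 4--6 rule this out.

\step{Step 1: The shooting problem}

The origin is hyperbolic with eigenvalues $\pm1,\pm\omega$. For small $\rho>0$ its local unstable manifold is a smooth graph over the closure of the disc $\D=\{u^2+v^2<\rho^2\}$. It is invariant under sign changes of either component, so on it $u'/u\to1$ and $v'/v\to\omega$ at the origin. We take $\rho$ as small as needed below.

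For $s\in[0,\frac\pi2]$ let $X_s=(u,v)$ be the solution on this manifold with $X_s(0)=\rho(\cos s,\sin s)$. The solutions $X_0$ and $X_{\pi/2}$ are translates of $(u_0,0)$ and $(0,v_0)$. We call them the $u$-loop and the $v$-loop. For $s\in J:=(0,\frac\pi2)$ we have $u,v,u',v'>0$ on $(-\infty,0]$, and we define the exit time
$$
 T(s)=\sup\big\{x:\ u>0,\ v>0,\ \max\{u',v'\}>0\ \text{ on }(-\infty,x)\big\}.
$$
This function is lower semicontinuous. Before the exit $p,r\leq C$, by \eqref{ric}.

Suppose that $T=T(s)$ is finite and $u'(T),v'(T)\geq0$. Then $u(T),v(T)>0$ by uniqueness, and so $u'(T)=v'(T)=0$. Thus $X_s$ is symmetric about $T$, and a translate is the desired solution. {\it From now on we assume that this never happens.} Then $\{T<\infty\}$ is the disjoint union of
$$
 \mathcal A=\{s:\ T<\infty,\ u'(T)<0\},\qquad\mathcal B=\{s:\ T<\infty,\ v'(T)<0\}.
$$

These sets are open and $T$ is continuous on them. Indeed, let $s\in\mathcal A$. Then $v'>0$ just before $T$, so $v(T)>0$. If $u(T)=0$, then $u$ changes sign at $T$. If $u(T)>0$, then $v'(T)=0$ and $v''(T)\leq0$. Equality would give $v'''(T)=2\beta uu'v<0$, hence $v'<0$ just before $T$. So $v''(T)<0$, and $u',v'<0$ just after $T$. In both cases nearby trajectories exit near $T$ with $u'<0$. The argument for $\mathcal B$ is the same.

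\step{Step 2: An oscillation count}

Define
$$
 M=U+V,\qquad y=V-U,\qquad\gamma=\frac{2(\omega^2-1)}{3+\beta},\qquad\eta=y-\gamma .
$$
We take $\rho^2<\gamma$, so that $\eta<0$ in $\D$. From \eqref{cub} we get
\begin{equation}\label{eta2}
 \eta''=2(v'^2-u'^2)+(\omega^2-1)M+(\omega^2+1)y-2yM .
\end{equation}
Differentiating once more and using $UV'-VU'=\frac12(My'-yM')$, we find that the choice of $\gamma$ leads to a homogeneous equation:
$$
 \eta'''+2A\eta'+(3+\beta)M'\eta=0,\qquad A:=\tfrac{3-\beta}2M-\omega^2-1 .
$$
Since $M'=2U'+\eta'$, it follows that
\begin{equation}\label{K}
 K:=\tfrac12\eta'^2-\eta\eta''-A\eta^2-\tfrac{1+\beta}2\eta^3\quad\text{satisfies}\quad K'=3(1+\beta)\eta^2U' .
\end{equation}

We record two consequences of \eqref{eta2}. Where $u'=0$,
\begin{equation}\label{Ku}
 K=2(U+\gamma)v'^2+\tfrac{1+\beta}2(2U+\gamma)\eta^2-\gamma\eta\big(\omega^2+1-\tfrac{1-\beta}2M\big).
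\end{equation}
In particular $K>0$ at the origin. Where $\eta'=0$ and $M>0$, the velocity is parallel to $(v,u)$. So \eqref{ham} gives $v'^2-u'^2=-yF/M$, and then
\begin{equation}\label{crit}
 M\eta''=-2(3+\beta)UV\eta-y^3 .
\end{equation}
Finally, the Wronskian $W=u'v-uv'$ satisfies $W'=uv\big((1+\beta)y-\omega^2+1\big)$. As $(1+\beta)\gamma<\omega^2-1$, we have
\begin{equation}\label{wr}
 W'\leq-c\,uv\qquad\text{where }\eta\leq0\text{ and }u,v>0 .
\end{equation}

\begin{prop}\label{P2}
Let $s\in J$. All zeros of $\eta$ in $(-\infty,T(s))$ are simple. If $T(s)=\infty$, there are infinitely many.
\end{prop}
\begin{proof}
Let $\eta=\eta'=0$ at some $x_0<T(s)$. Then $uu'=vv'$, so $u'(x_0)>0$. Also $K(x_0)=0$, and $\eta''(x_0)<0$ by \eqref{crit}. Let $(x_1,x_0)$ be the maximal interval ending at $x_0$ on which $u'>0$. By \eqref{K}, $K$ is increasing and negative there. Since $K>0$ at the origin, $x_1$ is finite. Since $K\geq0$ at zeros of $\eta$, we have $\eta<0$ on $[x_1,x_0)$. At $x_1$ we have $u'=0$ and
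$$
 0\leq\frac{u''}u=1-\tfrac{1-\beta}2M+\tfrac{1+\beta}2y<\omega^2+1-\tfrac{1-\beta}2M .
$$
Now \eqref{Ku} gives $K(x_1)>0$, a contradiction.

Next let $T(s)=\infty$ and suppose $\eta>0$ for large $x$. By \eqref{crit} every critical point there is a strict local maximum, so $\eta$ is eventually monotone. On the limit set of the trajectory $\eta$ is then a nonnegative constant, which contradicts \eqref{crit}.

Suppose instead that $\eta<0$ for large $x$. By \eqref{wr} the bounded function $W$ decreases and $uv$ is integrable, so $uv\to0$. On the limit set $uv\equiv0$, and hence $W\equiv 0$. Thus $W$ decreases to $0$, and $v/u$ is eventually decreasing. It follows that $v^2=uv\cdot v/u\to0$. Then $v''>0$, and therefore $v'<0$, for large $x$. As there is no exit, $u'>0$ for large $x$. So $(u,v)$ converges to the equilibrium $(1,0)$. This is impossible since $F(1,0)\neq0$.
\end{proof}

\step{Step 3: All trajectories behave alike}

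We call a simple zero of $\eta$ upward or downward according to the sign of $\eta'$. For $s\in\mathcal A$ let $n(s)$ be the number of downward zeros before the exit. For $s\in\mathcal B$ let it be the number of upward zeros.

The function $n$ is locally constant. For $s\in\mathcal A$ we have $\eta'(T)=2vv'-2uu'\geq0$. Equality requires $u(T)=v'(T)=0$, and then $v''(T)\leq0$ gives $V(T)\geq\omega^2>\gamma$, that is, $\eta(T)>0$. So no downward zero can enter or leave through $T$. For $s\in\mathcal B$ we have $\eta'(T)\leq0$, and equality requires $v(T)=0$, hence $\eta(T)<0$.

If a component of $\mathcal A$ or $\mathcal B$ had an end point $s^*\in J$, then $T(s^*)=\infty$. By Proposition \ref{P2}, $n$ would be unbounded on that component, although it is constant there. So one of the following holds:
\begin{itemize}
\item[(I)] $\mathcal A=J$ or $\mathcal B=J$, and $n$ is constant;
\item[(II)] $T(s)=\infty$ for all $s\in J$.
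\end{itemize}

\step{Step 4: The limit $s\to\partial J$}

Let $s_k\to0$ or $s_k\to\frac\pi2$. We pass to subsequences without comment. The trajectory $X_{s_k}$ first follows a loop and returns to within $o(1)$ of the origin. Suppose that it then leaves $\D$ at a time $t_k\leq T(s_k)$. Any limit of $X_{s_k}(t_k+\cdot)$ stays in $\overline\D$ and is nonnegative for all negative times. It therefore equals $X_s$ for some $s\in[0,\frac\pi2]$. If $X_s$ is a loop, we can repeat the argument.

Thus, as long as it does not exit, $X_{s_k}$ follows a succession of {\it pieces}, separated by passages through $\D$. The pieces are loops, possibly followed by a final piece $X_s$ with $s\in J$. On each $v$-loop $\eta$ has one upward and one downward zero. It has none on a $u$-loop or in $\D$.

In $\D$ we have $u'^2+v'^2\leq M''$ and $M/2\leq F\leq CM$. A passage through a disc of radius $\rho'\leq\rho$ therefore contributes $O(\rho'^2)$ to the action $\int u'^2+v'^2$. Hence the action converges to the sum of the actions of the pieces.

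We claim that
\begin{equation}\label{alt}
 \text{the piece following a $u$-loop is a $v$-loop.}
\end{equation}
Suppose that it is $X_s$ with $s<\frac\pi2$. The trajectory enters $\D$ with $u'<0$, while $u'>0$ on $(-\infty,0]$ for $X_s$. So $u'$ vanishes at a time $\tau_k$ of the passage with $t_k-\tau_k\to\infty$. At this time $v'>0$ because there is no exit, and $v'^2=F\geq u^2/2$. From $r\leq C$ we obtain $v(\tau_k)\geq cu(\tau_k)$. Moreover $W(\tau_k)<0$, so by \eqref{wr} the quotient $v/u$ increases on $[\tau_k,t_k]$. In the limit, $X_s$ satisfies $v\geq cu$ on $(-\infty,0]$. But for $X_s$ we have $v/u\to0$ at $-\infty$, since $\omega>1$. This proves \eqref{alt}.

\step{Step 5: Alternative {\rm(I)} is impossible}

Assume (I) and let $s_k\to\frac\pi2$, so that the first piece is a $v$-loop. The number of zeros of $\eta$ before the exit is at most $2n+2$. We distinguish the two cases in \eqref{cases}.

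{\it Let $\omega>2$.} As long as $U\leq\frac12$, \eqref{ric} gives $p>\frac12$. The function $E=u'^2-U+\frac12U^2$ satisfies $E'=\beta VU'$, so it is positive and increasing in this range. By \eqref{ham},
$$
 E\leq E+v'^2\leq(\omega^2+1)V .
$$
In particular there is no exit while $U\leq\frac12$.

Suppose that $X_{s_k}$ has so far followed only $v$-loops, and let $\eps_k\to0$ be the value of $u$ at the top of the last one. Integrating $E'$ over the preceding unit interval gives $E\geq c\eps_k^2$. Hence $v\geq c\eps_k$ during the next passage through $\D$. There $v''\geq(\omega^2-\rho^2)v$. Comparison with $\cosh$ shows that the passage lasts at most
$$
 2(\omega^2-\rho^2)^{-1/2}\log(1/\eps_k)+C .
$$
On entering $\D$ we have $u,u'\leq C\eps_k$, and $u''\leq(1+\rho^2)u$ in $\D$. If $\rho$ is so small that $4(1+\rho^2)<\omega^2-\rho^2$, then $u\to0$ throughout the passage. So the next piece is again a $v$-loop. By induction the number of zeros is unbounded, a contradiction.

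{\it Let $\beta>\frac{\omega-1}{2\omega^2}$.} We use Proposition \ref{P1} with $\mu=\omega-\theta v^\sigma$, where $\frac2\omega<\sigma<2$ and $\theta>0$ is small. Then $\dot\mu=\sigma\mu(\omega-\mu)$ and
$$
 L\geq\mu(\omega-\mu)(\sigma\omega^2-2\omega)\geq c\,\theta v^\sigma .
$$
The quantity $Q$ is a quadratic polynomial in $z^2$ with bounded coefficients. As $\theta\to0$ its leading and its constant coefficient converge uniformly to
$$
 \beta+\tfrac12(\omega^2-\omega)>0\qquad\text{and}\qquad\beta\omega^3-\tfrac12(\omega^2-\omega)>0 .
$$
For fixed small $\theta$ we thus have $Q\geq-C$, and $Q>0$ unless $C^{-1}\leq z\leq C$. In the latter range $v^2\leq Cuv$. Since $\sigma<2$, there is $\delta>0$ such that $\Psi'>0$ at every zero of $\Psi$ at which $uv\leq\delta$.

As $\Psi\to2\omega$ at $-\infty$, $\Psi$ remains positive as long as $uv\leq\delta$. This means that $\log u+\int^v\frac{dt}{t\mu(t)}$ increases. So $u,v$ stay positive, $\max\{u',v'\}>0$, and no exit occurs before $uv$ exceeds $\delta$.

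We take $\rho^2<\delta$. Then $X_{s_k}$ cannot exit on a loop or in $\D$, but it does exit. By \eqref{alt} and the bound on the number of zeros, a final piece $X_s$ with $s\in J$ appears after finitely many loops. Its $n(s)$ counted zeros are simple and lie before $T(s)$, so they persist for $X_{s_k}$. The initial $v$-loop contributes one more. Hence $n(s_k)\geq n(s)+1$, a contradiction.

\step{Step 6: Alternative {\rm(II)} is impossible}

We will show that under (II) the unstable manifold would enclose too much area. We need the following fact from plane topology.

\begin{prop}\label{P3}
Let $a>0$, let $R$ be a closed rectangle in the $(u,\xi)$-plane and let $\Lambda_0$ consist of one point of $R$. Let $\Gamma_1,\dots,\Gamma_N:J\to R\setminus\Lambda_0$ be injective $C^1$-immersions with disjoint images, and put $\Lambda_j=\Lambda_{j-1}\cup\Gamma_j(J)$. Assume that
\begin{itemize}
\item[(i)] $\dist(\Gamma_j(s),\Lambda_{j-1})\to0$ as $s\to\partial J$, for $j=1,\dots,N$;
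\item[(ii)] there is a continuous $g:\Lambda_N\to\R/a\Z$ with $dg=\xi\,du$ along each $\Gamma_j$.
\end{itemize}
Then $Na\leq|R|$.
\end{prop}
\begin{proof}
By (i) the sets $\Lambda_j$ are compact and the arcs are embedded. Fix $s_0\in J$. For small $\delta>0$ we construct connected plane graphs $G_j\subset R$ whose Hausdorff distance $h_j$ from $\Lambda_j$ tends to zero with $\delta$.

Let $G_0=\Lambda_0$. Given $G_{j-1}$, follow $\Gamma_j$ from $s_0$ in both directions until the distance to $G_{j-1}$ first equals $h_{j-1}+\delta$. This happens by (i). Join the two end points to nearest points of $G_{j-1}$ by straight segments. The interiors of these segments meet neither the new arc, nor $G_{j-1}$, nor each other. Adding the resulting path to $G_{j-1}$ gives $G_j$. As $\delta\to0$ the new arc exhausts $\Gamma_j$ and the segments shrink, so $h_j\to0$.

Each step splits one face into two. So $G_N$ has $N$ bounded faces, all contained in $R$. Such a face is created in some step $j$ and is not split afterwards. It therefore contains one side of $\Gamma_j$ in a neighbourhood of $\Gamma_j(s_0)$ that does not depend on $\delta$. Its area is thus at least some $c>0$ independent of $\delta$.

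On the other hand, the area equals $|\oint\xi\,du|$ along the boundary of the face. This boundary consists of a bounded number of subarcs of the $\Gamma_j$ and of segments of length $o(1)$. By (ii) and the uniform continuity of $g$, the area lies within $o(1)$ of $a\Z$. Hence it is at least $a-o(1)$. Summing over the faces and letting $\delta\to0$ proves the claim.
\end{proof}

Assume (II). On the surface $\{\eta=0,\ \eta'>0,\ v>0\}$ in the energy level we use the coordinates $u$ and $\xi=u'+uv'/v$. They determine the position and the tangential velocity, and \eqref{ham} then determines the normal velocity. Their range lies in a rectangle $R$, and $u'du+v'dv=\xi\,du$ on this surface.

By Proposition \ref{P2}, for every $j$ and every $s\in J$ the function $\eta$ has a $j$-th upward zero $x_j(s)$, which depends smoothly on $s$. Let $\Gamma_j(s)\in R$ be the corresponding point. Let $\Lambda_0=\{\Gamma_*\}$, where $\Gamma_*$ corresponds to the upward zero on the $v$-loop. The map $(s,x)\mapsto(X_s(x),X_s'(x))$ is an injective immersion. So the $\Gamma_j$ are injective immersions with disjoint images, and they avoid $\Gamma_*$.

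Put $\ell(s,x)=\int_{-\infty}^x|X_s'|^2$. From $X''=\frac12\nabla F(X)$ and \eqref{ham} we get
$$
 \partial_x(X_s'\cdot\partial_sX_s)=\partial_s|X_s'|^2 .
$$
Since all terms decay exponentially at $-\infty$, this gives $d\ell=u'du+v'dv$. Let $a>0$ and $a'$ be the actions of the $u$-loop and the $v$-loop, and let $\ell_*$ be the action of the $v$-loop up to its upward zero. Define, modulo $a\Z$,
$$
 g(\Gamma_*)=\ell_*,\qquad g(\Gamma_j(s))=\ell(s,x_j(s))-(j-1)a' .
$$
Then $dg=\xi\,du$ along each $\Gamma_j$.

Now fix $j$ and let $s_k\to\partial J$. There is no exit, and the trajectories leave $\D$ after each passage because $\eta$ has infinitely many zeros. By Step 4 and \eqref{alt}, one of two things happens along a subsequence.
\begin{itemize}
\item The $j$-th upward zero occurs on the $j$-th $v$-loop. Then $\Gamma_j(s_k)\to\Gamma_*$ and $\ell(s_k,x_j(s_k))\to\ell_*+(j-1)a'$ modulo $a\Z$.
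\item It occurs on a final piece $X_s$ preceded by exactly $i$ $v$-loops, where $1\leq i<j$. Then $\Gamma_j(s_k)\to\Gamma_{j-i}(s)$ and $\ell(s_k,x_j(s_k))\to\ell(s,x_{j-i}(s))+ia'$ modulo $a\Z$.
\end{itemize}
In both cases the limit point lies in $\Lambda_{j-1}$, and $g(\Gamma_j(s_k))$ converges to the value of $g$ at that point. So the hypotheses of Proposition \ref{P3} hold for every $N$, and $Na\leq|R|$ for every $N$. This is absurd.

Both alternatives being impossible, the assumption made in Step 1 is false, and \eqref{sys} has a positive even solution. \qed

\end{document}
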